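\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Building the neutrino mass matrix from the fewest elements\\
of a finite group embedding the four-group $Z_2\times Z_2$}

\vspace{0.6cm}
{\bf Abstract}
\end{center}

Kr\'olikowski wrote the real neutrino mass matrix with $\theta_{13}=0$ and
$\theta_{23}=45^\circ$ as a linear combination of eight elements of a group
$A_4$ embedding the neutrino four-group. We drop these restrictions on the mass
matrix and find the least number of elements needed, over all finite groups
embedding the same four-group. For the measured oscillation parameters this
number is three. Three elements of $S_4$ reproduce all six parameters within
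$1\sigma$, whereas two elements of any finite group fail, and so do three
elements of any group smaller than $S_4$. Three elements of the groups
$\Delta(6n^2)$ approximate arbitrary oscillation parameters to any accuracy.
For an exact expansion of a general Majorana mass matrix the least number is
five. The mass matrix with $\theta_{13}=0$ can already be built from four
elements of a suitably embedded dihedral group $D_4$.

\vspace{0.4cm}
\noindent PACS numbers: 14.60.Pq, 11.30.Hv, 12.15.Ff.

\vspace{0.3cm}

\section*{1. Introduction}

In the flavor basis, where the charged-lepton mass matrix is diagonal, three
Majorana neutrinos mix through the matrix
\begin{equation}
U=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&
c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&
-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
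\end{pmatrix}\Phi ,
\label{U}
\end{equation}
where $c_{ij}=\cos\theta_{ij}$, $s_{ij}=\sin\theta_{ij}$ and $\Phi$ is the
diagonal matrix of Majorana phases. For the normal mass ordering, JUNO [1] (the
two solar parameters) and the global fit [2] give
\begin{equation}
\begin{aligned}
s_{12}^2&=0.3036\pm0.0064, &
\Delta m^2_{21}&=(7.388\pm0.078)\times10^{-5}\ {\rm eV}^2,\\
s_{13}^2&=0.02248^{+0.00055}_{-0.00059}, &
\Delta m^2_{31}&=(2.51\pm0.02)\times10^{-3}\ {\rm eV}^2,\\
s_{23}^2&=0.470^{+0.017}_{-0.014}, &
\delta&=\left(212^{+26}_{-36}\right)^\circ .
\end{aligned}
\label{data}
\end{equation}
Our exclusion arguments use only the much wider window
\begin{equation}
0.26\le s_{12}^2\le0.35,\qquad 0.020\le s_{13}^2\le0.025,\qquad
0<\Delta m^2_{21}<|\Delta m^2_{31}| ,
\label{window}
\end{equation}
which covers both orderings. In this window the numbers $p_i=|U_{ei}|^2$ obey
\begin{equation}
0.633<p_1<0.726,\qquad 0.2535\le p_2\le0.343,\qquad 0.020\le p_3\le0.025 .
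\label{pi}
\end{equation}

The effective mass matrix $M=U^*\diag(m_1,m_2,m_3)U^\dagger$ is complex
symmetric. It is defined up to the rephasing
$M_{\alpha\beta}\to e^{i(\vartheta_\alpha+\vartheta_\beta)}M_{\alpha\beta}$
($\alpha,\beta=e,\mu,\tau$). The six oscillation parameters are those of
\begin{equation}
H=M^\dagger M=U\,\diag(m_1^2,m_2^2,m_3^2)\,U^\dagger ,
\end{equation}
taken up to rephasing and up to a multiple of the unit matrix.

For real $M$ with $s_{13}=0$, Kr\'olikowski [3] identified a four-group $V$ that
leaves $M$ invariant in the limit $m_2-m_1\to0$. He then embedded $V$ into $A_4$
and, for $\theta_{23}=45^\circ$, expanded the whole of $M$ in eight elements of
$A_4$ [4]. Expansions in elements of $S_3$ were studied by Harrison and Scott and
by others [5]. They lead to a trimaximal column of $U$, that is, to
$s_{12}^2\simeq0.341$, now strongly disfavored [1]. Leontaris and Vlachos [6]
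expanded mass matrices in the powers of one group element, and found that the
neutrino spectrum remains degenerate. Sums of two group elements, used as
symmetry operators, appear in Ref.~[7]. In the related approach of residual
symmetries [8], Fonseca and Grimus [9] classified the mixing matrices completely
fixed by a finite group. The only series that agreed with the data of that time
is again trimaximal.

By Burnside's theorem, any irreducible group of $3\times3$ matrices contains nine
elements that span all such matrices. So an expansion as in Ref.~[4] always
exists, and the question is how short it can be. We say that $M$ is {\it built
from $r$ elements} of a finite group $G$, with $V\subset G\subset U(3)$, if after
some rephasing
\begin{equation}
M=c_1g_1+\dots+c_rg_r,\qquad g_a\in G,\quad c_a\in\mathbb C .
\label{built}
\end{equation}
We know of no earlier determination of the least $r$. We prove the following.

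\begin{enumerate}
\item[(A)] Three elements of $S_4\supset A_4$ build a mass matrix lying within
all six ranges (\ref{data}). So do three elements of $\Delta(96)$, with
$m_1+m_2+m_3=0.067$ eV.
\item[(B)] No mass matrix in the window (\ref{window}) is built from two elements
of any $G$, or from three elements of a $G$ of order less than 24.
\item[(C)] The oscillation parameters of matrices built from three elements of
the groups $\Delta(6n^2)$ are dense among all oscillation parameters.
\item[(D)] Every Majorana mass matrix is built exactly from five elements of some
$\Delta(6n^2)$. Those built from four elements, with all $G$ admitted, form a set
of measure zero. If one $G$ is to serve for all mass matrices, the least number
is six.
\end{enumerate}

\section*{2. The four-group $Z_2\times Z_2$ and the groups $D_4$ and $A_4$}

Let $X'=R^TXR$ for any matrix $X$, where
\begin{equation}
R=\begin{pmatrix}1&0&0\\0&1/\sqrt2&1/\sqrt2\\0&-1/\sqrt2&1/\sqrt2\end{pmatrix}.
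\end{equation}
Primed matrices carry the indices $1,2,3$. The first basis vector is still the
electron direction $e=(1,0,0)^T$, and $M'$ is symmetric together with $M$. The
four-group $V$ of Ref.~[4], taken at $\theta_{23}=45^\circ$, consists of the
matrices $\varphi_1,\dots,\varphi_4$ with
\begin{equation}
\varphi_1'=1,\quad \varphi_2'=\diag(-1,1,-1),\quad
\varphi_3'=\diag(1,-1,-1),\quad \varphi_4'=\diag(-1,-1,1).
\end{equation}
Their sum is zero. We keep this $V$ fixed, whatever the mixing angles of $M$ may
be. Its only invariant lines are the three axes of the primed basis.

Denote by $\rho_{jk}$ the matrix for which $\rho'_{jk}$ is the permutation matrix
exchanging $j$ and $k$. Conjugation by $\rho_{12}$ exchanges $\varphi_2$ with
$\varphi_3$ and fixes $\varphi_4$. Hence $V$ and $-\rho_{12}$ generate a dihedral
group $D_4$ of order eight, with center $\{\varphi_1,\varphi_4\}$. The real mass
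matrix with $s_{13}=0$ and $\theta_{23}=45^\circ$ equals
\begin{align}
M={}&\frac{m_1+m_2}{4}(\varphi_1-\varphi_4)+\frac{m_3}{2}(\varphi_1+\varphi_4)
\nonumber\\
&+\frac{m_2-m_1}{4}\Big[\cos2\theta_{12}\,(2\varphi_2+\varphi_1+\varphi_4)
+\sin2\theta_{12}\,(2\rho_{12}-\varphi_1-\varphi_4)\Big].
\end{align}
Thus four elements of $D_4$ already replace the eight elements of $A_4$. The
negative statement about $D_4$ in Ref.~[4] holds for the embeddings whose center
contains $\varphi_2$ or $\varphi_3$, since these do not commute with $M$. It does
not hold for the present embedding.

Now let $M$ lie in the window (\ref{window}), and suppose it is built from three
elements of a group $G$ of order less than 24. If $G$ were reducible, it would
preserve an axis of the primed basis and its orthogonal complement. This axis
would be an eigenvector of $H$, and some $p_i$ would equal 0 or 1. So $G$ is
irreducible, and its order is divisible by 3 and by 4. The order is therefore 12,
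and $G\simeq A_4$ with $V$ normal.

The elements of $G$ outside $V$ permute the three axes cyclically. In the primed
basis their nonzero entries occupy either the places $12,23,31$ or the places
$21,32,13$. Since $M'$ is symmetric and not diagonal, both kinds occur in
Eq.~(\ref{built}). Then one kind occurs exactly once, and at most one term is
diagonal. It follows that all off-diagonal entries of $M'$ have a common modulus,
and so do all diagonal entries. Consequently $H'_{11}=H'_{22}=H'_{33}$. This
gives $\sum_i(p_i-\frac13)m_i^2=0$, or
\begin{equation}
\left(\tfrac13-p_3\right)|\Delta m^2_{31}|
=\left|p_2-\tfrac13\right|\Delta m^2_{21}.
\end{equation}
By Eq.~(\ref{pi}) the coefficient on the left exceeds $0.3$ and that on the right
is below $0.08$. This contradicts Eq.~(\ref{window}) and proves the second part
of (B).

\section*{3. The symmetric group $S_4$ and the group $\Delta(96)$}

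A matrix is monomial if it has exactly one nonzero entry in each row and column.
For even $n$, the monomial matrices of determinant one whose nonzero entries are
$n$th roots of unity form the group $\Delta(6n^2)$ [10]. Taken in the primed
basis, these groups give the chain
\begin{equation}
V\subset A_4\subset S_4=\Delta(24)\subset\Delta(96),
\end{equation}
where $A_4$ is the very group of matrices used in Ref.~[4]. Scalar factors can be
absorbed into the $c_a$, so we need not normalize determinants.

Consider the matrix built from three elements of $S_4$,
\begin{equation}
M'_{\rm I}=m_0\,(x\rho'_{12}+y\rho'_{13}-z\varphi_2')
=m_0\begin{pmatrix}z&x&y\\x&y-z&0\\y&0&x+z\end{pmatrix},
\label{MI}
\end{equation}
and the matrix built from three elements of $\Delta(96)$,
\begin{equation}
M'_{\rm II}=m_0\big(x\rho'_{13}-y\rho'_{23}\varphi_3'+z\,\diag(-i,-1,1)\big)
=m_0\begin{pmatrix}-y-iz&0&x\\0&x-z&y\\x&y&z\end{pmatrix}.
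\label{MII}
\end{equation}
The common phase of the coefficients is unobservable. Each form thus has five
real parameters for the nine observables of a Majorana mass matrix. Choose
\begin{equation}
\begin{array}{rllll}
{\rm I}: & x=173-22i, & y=-2+44i, & z=145, & m_0=0.215\ {\rm meV},\\
{\rm II}: & x=32+2i, & y=-22-97i, & z=97, & m_0=0.273\ {\rm meV}.
\end{array}
\end{equation}
Then $H'_{\rm I}=m_0^2\,(53378+K_{\rm I})$ and $H'_{\rm II}=m_0^2K_{\rm II}$,
where
\begin{align}
K_{\rm I}&=\begin{pmatrix}
0&-1314+1188i&-1894-7568i\\
-1314-1188i&580&-1314+7568i\\
-1894+7568i&-1314-7568i&50170\end{pmatrix},\\[4pt]
K_{\rm II}&=\begin{pmatrix}
1512&-898-3060i&3808-150i\\
-898+3060i&14122&-898+15758i\\
3808+150i&-898-15758i&20330\end{pmatrix}.
\end{align}

Let $\lambda_1<\lambda_2<\lambda_3$ be the roots of
$\chi(\lambda)=\det(\lambda-K)$, and put
$N_i=\prod_{j\ne i}(\lambda_i-\lambda_j)$. The projector onto the $i$th
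eigenvector is ${\rm adj}(\lambda_i-K)/N_i$. The muon direction is
$(0,1,1)^T/\sqrt2$ in the primed basis, so
\begin{equation}
|U_{ei}|^2=\frac{A(\lambda_i)}{N_i},\qquad
|U_{\mu i}|^2=\frac{1-|U_{ei}|^2}{2}+\frac{B(\lambda_i)}{N_i},
\label{moduli}
\end{equation}
with
\[
A=(\lambda-K_{22})(\lambda-K_{33})-|K_{23}|^2,\qquad
B=\Re\big[(\lambda-K_{11})K_{23}+K_{21}K_{13}\big].
\]
In case I one finds
\begin{equation}
\begin{aligned}
&\chi=\lambda^3-50750\,\lambda^2-93902420\,\lambda-8931907768,\\
&A=\lambda^2-50750\,\lambda-29902620,\qquad B=-1314\,\lambda-6502068,\\
&(\lambda_1,\lambda_2,\lambda_3)\simeq(-1689.88,\ -100.60,\ 52540.48),
\end{aligned}
\end{equation}
and in case II
\begin{equation}
\begin{aligned}
&\chi=\lambda^3-35964\,\lambda^2+65377348\,\lambda-22371535520,\\
&A=\lambda^2-34452\,\lambda+37979292,\qquad B=-898\,\lambda-1602808,\\
&(\lambda_1,\lambda_2,\lambda_3)\simeq(454.28,\ 1445.69,\ 34064.03).
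\end{aligned}
\end{equation}
Equation (\ref{moduli}) now gives
\begin{equation}
\big(|U_{e2}|^2,|U_{e3}|^2,|U_{\mu3}|^2,|U_{\mu1}|^2\big)\simeq
\begin{cases}
(0.2963,\ 0.02248,\ 0.4623,\ 0.1097)&{\rm (I)},\\
(0.3011,\ 0.02259,\ 0.4593,\ 0.1015)&{\rm (II)}.
\end{cases}
\end{equation}
Through Eq.~(\ref{U}) these four numbers determine the three angles and
$\cos\delta$. The value of $\sin\delta$ follows from the standard identity
\begin{equation}
\Im(H_{e\mu}H_{\mu\tau}H_{\tau e})=
s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta\;
\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32},
\end{equation}
whose left side equals $-83933429800\,m_0^6$ in case I and $-2287283280\,m_0^6$
in case II. The outcome is
\begin{center}
\begin{tabular}{l|cc}
 & I $(S_4)$ & II $(\Delta(96))$\\ \hline
$s_{12}^2$ & 0.303 & 0.308\\
$s_{13}^2$ & 0.0225 & 0.0226\\
$s_{23}^2$ & 0.473 & 0.470\\
$\delta$ & $213^\circ$ & $184^\circ$\\
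$\Delta m^2_{21}$ ($10^{-5}$ eV$^2$) & 7.35 & 7.39\\
$\Delta m^2_{31}$ ($10^{-3}$ eV$^2$) & 2.507 & 2.505\\ \hline
$m_1+m_2+m_3$ (eV) & 0.168 & 0.067\\
$|M_{ee}|$ (eV) & 0.031 & 0.006
\end{tabular}
\end{center}
In both columns the first six entries lie within the ranges (\ref{data}). This
proves (A).

Cosmology distinguishes the two examples. The mass sum in case I exceeds the
Planck bound of $0.12$ eV. The sum in case II is well below that bound. It lies
$0.008$ eV above the minimum allowed by oscillations, and slightly above the DESI
bound of $0.064$ eV obtained within the $\Lambda$CDM model [11].

\section*{4. The groups $\Delta(6n^2)$}

Any finite set of monomial matrices whose nonzero entries are roots of unity
lies, up to scalar factors, in some $\Delta(6n^2)$ with even $n$. The elements of
$V$ are monomial, with nonzero entries $\pm1$, both in the primed basis and in
the flavor basis. We may therefore use either basis to realize
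$\Delta(6n^2)\supset V$.

First we show that the success of three elements does not rest on the particular
values (\ref{data}). Take any Hermitian matrix $H$ such that
\begin{equation}
|H_{e\mu}|\ne|H_{e\tau}|,\qquad
W\equiv\big(|H_{e\mu}|^2-|H_{e\tau}|^2\big)H_{\mu\tau}
-(H_{\mu\mu}-H_{\tau\tau})H_{\mu e}H_{e\tau}\ne0 .
\end{equation}
These conditions define an open dense set. Rephase $H$ by conjugation with
$\diag(1,e^{i\omega},e^{-i\omega})$. In terms of the rephased entries,
\[
H'_{12}=\frac{H_{e\mu}-H_{e\tau}}{\sqrt2},\qquad
H'_{13}=\frac{H_{e\mu}+H_{e\tau}}{\sqrt2},\qquad
H'_{23}=\frac{H_{\mu\mu}-H_{\tau\tau}}{2}+i\,\Im H_{\mu\tau}.
\]
Hence $|H'_{12}|$ has a positive lower bound independent of $\omega$, and
\begin{equation}
\Im(H'_{12}H'_{23}H'_{31})=\tfrac12\,\Im\big(e^{2i\omega}W\big).
\label{Jp}
\end{equation}

In an arbitrary unit of mass, put
\begin{equation}
M'=\begin{pmatrix}P&0&1\\0&Q&y\\1&y&z\end{pmatrix},\qquad
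y=H'_{12},\quad P^*=H'_{13}-z,\quad Q^*=\frac{H'_{23}-y^*z}{y}.
\label{ansatz}
\end{equation}
For every $z$, the off-diagonal entries of $M'^\dagger M'$ are those of $H'$. The
difference $M'^\dagger M'-H'$ is a multiple of the unit matrix if, in addition,
\begin{equation}
|P|^2-|y|^2-|z|^2=H'_{11}-H'_{33},\qquad |Q|^2-1-|z|^2=H'_{22}-H'_{33}.
\label{diagcond}
\end{equation}
The terms $|z|^2$ cancel here, leaving two real linear equations for $z$:
\begin{equation}
\begin{aligned}
2\,\Re(H'_{31}\,z)&=|H'_{13}|^2-|y|^2-H'_{11}+H'_{33},\\
2\,\Re(H'_{32}H'_{21}\,z)&=|H'_{23}|^2-|y|^2\,(1+H'_{22}-H'_{33}).
\end{aligned}
\end{equation}
Their determinant is a nonzero multiple of the expression (\ref{Jp}), so it has
an isolated zero $\omega_0$. If the system is solvable at $\omega_0$, its
solutions contain a whole line. If it is not, the unique solution at nearby
$\omega$ is unbounded as $\omega\to\omega_0$, since a limit point would solve the
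system at $\omega_0$. In both cases there are solutions $(\omega,z)$ with $|z|$
as large as we please.

Fix a solution for which $|H'_{11}-H'_{33}|\le2|y||z|$ and
$|H'_{22}-H'_{33}|\le2|z|$. By Eq.~(\ref{diagcond}), the triples $(|P|,|y|,|z|)$
and $(|Q|,1,|z|)$ then satisfy the triangle inequalities. So $P=\xi_1y+\zeta_1z$
and $Q=\xi_2+\zeta_2z$ for some $\xi_j,\zeta_j$ of modulus one, and
\begin{equation}
M'=\begin{pmatrix}0&0&1\\0&\xi_2&0\\1&0&0\end{pmatrix}
+y\begin{pmatrix}\xi_1&0&0\\0&0&1\\0&1&0\end{pmatrix}
+z\begin{pmatrix}\zeta_1&0&0\\0&\zeta_2&0\\0&0&1\end{pmatrix}.
\end{equation}
This symmetric matrix has exactly the oscillation parameters of $H$. Replacing
$\xi_j,\zeta_j$ by nearby roots of unity, we obtain it as a limit of symmetric
matrices built from three elements of groups $\Delta(6n^2)$. This proves (C). The
argument gives no bound on the absolute mass scale.

Next we expand an arbitrary symmetric $M$ exactly, so that its absolute masses
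and Majorana phases are prescribed too. We now work in the flavor basis. For each
flavor $\alpha$, let $\beta,\gamma$ be the other two. Let $t_\alpha(\xi)$ be the
monomial matrix with 1 at the places $\beta\gamma$ and $\gamma\beta$, and with a
root of unity $\xi$ at the place $\alpha\alpha$. Then
\begin{equation}
M=\sum_\alpha M_{\beta\gamma}\,t_\alpha(\xi_\alpha)+\diag(d_e,d_\mu,d_\tau),
\qquad d_\alpha=M_{\alpha\alpha}-\xi_\alpha M_{\beta\gamma}.
\label{five}
\end{equation}
Any diagonal matrix is a combination of three diagonal sign matrices. So five
elements suffice if some $M_{\beta\gamma}$ vanishes. Suppose that none does. We
shall rephase $M$ so that the diagonal part needs only two elements.

After a rephasing with $\sum_\alpha\vartheta_\alpha=0$, the diagonal entries in
Eq.~(\ref{five}) become
$d_\alpha(\vartheta)=M_{\alpha\alpha}e^{2i\vartheta_\alpha}
-\xi_\alpha M_{\beta\gamma}e^{-i\vartheta_\alpha}$. Their derivatives at
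$\vartheta=0$ are $il_\alpha d_\alpha$, where
\begin{equation}
l_\alpha=\frac{2M_{\alpha\alpha}+\xi_\alpha M_{\beta\gamma}}
{M_{\alpha\alpha}-\xi_\alpha M_{\beta\gamma}} .
\end{equation}
The quantity $L=l_el_\mu+l_\mu l_\tau+l_\tau l_e$ is a rational function of the
$\xi_\alpha$. It is not identically zero, since it tends to 3 when all
$\xi_\alpha\to\infty$. We can therefore fix roots of unity $\xi_\alpha$ for which
all $d_\alpha\ne0$ and $L\ne0$.

Call $w\in\mathbb C^3$ {\it admissible} if the moduli of its components satisfy
the strict triangle inequalities. This is an open condition. There is an
admissible $w$ with $\sum_\alpha w_\alpha d_\alpha=0$. To see this, number the
flavors so that $|d_1|\ge|d_2|\ge|d_3|$, and give $w$ the moduli
$(|d_2|/|d_1|,1,1)$. The numbers $u_\alpha=w_\alpha d_\alpha$ then have the
moduli $(|d_2|,|d_2|,|d_3|)$, and close a triangle for a suitable choice of
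phases. As $w$ runs over all admissible solutions, $(u_1,u_2)$ thus fills a
nonempty open subset of $\mathbb C^2$.

For such $w$, the function $F_w(\vartheta)=\sum_\alpha w_\alpha
d_\alpha(\vartheta)$ vanishes at $\vartheta=0$. Taking $\vartheta_1,\vartheta_2$
as the independent variables, we have there
\begin{equation}
\begin{pmatrix}\partial F_w/\partial\vartheta_1\\
\partial F_w/\partial\vartheta_2\end{pmatrix}
=i\begin{pmatrix}l_1+l_3&l_3\\l_3&l_2+l_3\end{pmatrix}
\begin{pmatrix}u_1\\u_2\end{pmatrix}.
\end{equation}
The $2\times2$ matrix has the determinant $L\ne0$. The pair of derivatives
therefore also fills an open subset of $\mathbb C^2$, and we can fix $w$ so that
they are linearly independent over the reals. By the implicit function theorem,
$F_{\tilde w}$ then has a zero for every $\tilde w$ close enough to $w$.

Since $w$ is admissible, there is a vector $f$ with components of modulus one
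such that the $w_\alpha f_\alpha$ are the sides of a closed nondegenerate
triangle. Its mirror image gives a second such vector,
$h_\alpha=(w_\alpha f_\alpha)^*/w_\alpha$, not proportional to $f$. From
$\sum w_\alpha f_\alpha=\sum w_\alpha h_\alpha=0$ it follows that
$w=c\,f\times h$ with $c\ne0$. Choose vectors $\tilde f,\tilde h$ of roots of
unity close to $f,h$, and put $\tilde w=c\,\tilde f\times\tilde h$. At a zero of
$F_{\tilde w}$, the vector $d(\vartheta)$ is a linear combination of $\tilde f$
and $\tilde h$. The rephased $M$ is then built from the three matrices
$t_\alpha(\xi_\alpha)$ together with $\diag(\tilde f)$ and $\diag(\tilde h)$.
This proves the first part of (D).

\section*{5. Arbitrary finite groups}

Suppose that $M=c_1g_1+c_2g_2$ lies in the window (\ref{window}). Then
\begin{equation}
H=|c_1|^2+|c_2|^2+c_1^*c_2\,k+c_1c_2^*\,k^{-1},\qquad k=g_1^{-1}g_2\in G .
\end{equation}
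The masses are distinct, so $k$ has three distinct eigenvalues $\kappa_i$, and
its eigenvectors are the mass eigenstates. The electron row of $U$ is thus fixed
by the finite group $\Gamma$ generated by $k$ and $\varphi_3=2ee^\dagger-1$. This
situation is familiar from residual symmetries [8,9,12], and we borrow from that
work the use of the finite order of products of reflections. The exclusion needed
here can be shown directly.

Let $N\ge3$ be the order of $k$ modulo scalars, and put
\begin{equation}
a_n=|e^\dagger k^ne|^2=\sigma+\sum_{i\ne j}p_ip_j(\kappa_i/\kappa_j)^n,
\qquad \sigma=\sum_ip_i^2 .
\label{an}
\end{equation}
Then $a_0=1$, and $a_n=a_{N-n}<1$ for $0<n<N$ because all $p_i>0$. Averaging
Eq.~(\ref{an}), and evaluating
$\sigma=c_{13}^4(1-2s_{12}^2c_{12}^2)+s_{13}^4$ in the window, we get
\begin{equation}
\sigma=\frac1N\sum_{n=0}^{N-1}a_n,\qquad 0.518<\sigma<0.592 .
\label{mean}
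\end{equation}
The product of the involutions $k^n\varphi_3k^{-n}$ and $\varphi_3$ has the
eigenvalues $1,e^{\pm2i\psi}$, where $\cos^2\psi=a_n$. As one eigenvalue is 1,
its order equals its order modulo scalars. The orders $2,3,4,5$ correspond,
respectively, to
\begin{equation}
a_n=0,\qquad \tfrac14,\qquad \tfrac12,\qquad
\tfrac18(3\pm\sqrt5)\simeq0.6545,\ 0.0955 .
\label{values}
\end{equation}

The group $\Gamma$ is irreducible. Indeed, a nonzero invariant subspace is
spanned by mass eigenstates, none of which is orthogonal to $e$. Being invariant
under $\varphi_3$, it contains $e$, and hence all three eigenstates. We now use
the classical list of finite linear groups in three dimensions [13]: {\it an
irreducible finite subgroup of $U(3)$ either permutes three orthogonal lines
transitively, or its image modulo scalars is a subgroup of the Hessian group
$Z_3^2\rtimes SL(2,3)$, or this image is $A_5$, $A_6$ or $PSL(2,7)$.}

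Let $\Gamma$ permute three orthogonal lines. If $\varphi_3$ preserves each line,
then $e$ lies on one of them. If it exchanges two lines, then $e$ has the weight
$\frac12$ on each of these. When $k$ permutes the lines cyclically, we get $N=3$
and $a_1=a_2\in\{0,\frac14\}$, so $\sigma\le\frac12$. Otherwise, transitivity
requires $k$ and $\varphi_3$ to act as two different transpositions. The line
fixed by $k$ is then a mass eigenstate with $p_i=\frac12$. These outcomes
contradict Eqs.~(\ref{mean}) and (\ref{pi}), respectively.

In the Hessian group every involution maps to the unique involution of $SL(2,3)$.
The product of two involutions therefore lies in $Z_3^2$. Hence $a_n=\frac14$ for
$0<n<N$, and $\sigma=\frac14+\frac3{4N}\le\frac12$, which is excluded.

In the three simple groups $N\in\{3,4,5,7\}$. The order 7 occurs only in
$PSL(2,7)$. There an element of order 7 is not conjugate to its inverse, so it is
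not a product of two involutions. All $a_n$ with $0<n<N$ thus belong to the list
(\ref{values}). We go through the four values of $N$.

For $N=3$, Eq.~(\ref{mean}) gives $0.27<a_1<0.39$, which misses the list.

For $N=4$, the eigenvalues of $k$ are proportional to $1,i,-i$. Denote the
corresponding $p_i$ by $q_0,q_+,q_-$. Then
\[
a_2=(2q_0-1)^2,\qquad a_1=q_0^2+(q_+-q_-)^2 .
\]
If $q_0=p_3$, then $a_2>0.9$. If $q_0=p_2$, then $0.098<a_2<0.244$. Both ranges
miss the list. If $q_0=p_1$, then $0.07<a_2<0.21$. This forces
$a_2=\frac18(3-\sqrt5)$ and $p_1=\frac18(3+\sqrt5)$. But now
$a_1=p_1^2+(1-p_1-2p_3)^2$ lies between $0.51$ and $0.53$, and misses the list.

For $N=5$, the eigenvalues are proportional to $1,\epsilon,\epsilon^{-1}$, where
$\epsilon$ is a primitive fifth root of unity. With the same notation,
Eq.~(\ref{an}) gives
\[
q_0(1-q_0)+q_+q_-=\frac{1-\sigma}{2},\qquad
|q_0(1-q_0)-q_+q_-|=\frac{|a_1-a_2|}{\sqrt5}.
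\]
By Eq.~(\ref{mean}), $0.79<a_1+a_2<0.98$. Hence
$\{a_1,a_2\}=\{\frac14,\frac18(3+\sqrt5)\}$ and $\sigma=\frac1{20}(9+\sqrt5)$.
One of the numbers $q_0(1-q_0)$ and $q_+q_-$ must then equal
$\frac1{40}(3-\sqrt5)\simeq0.0191$. This is impossible, since by Eq.~(\ref{pi})
all $p_i(1-p_i)\ge0.0196$, while $p_1p_2>0.16$ and $p_2p_3<p_1p_3<0.0182$.

For $N=7$, the group $PSL(2,7)$ has no element of order 5, so
$a_n\in\{0,\frac14,\frac12\}$. Now $\sigma>\frac12$ forces
$a_1=\dots=a_6=\frac12$. The six nonconstant Fourier coefficients of the sequence
$a_n$ then all equal $\frac1{14}$. The sum in Eq.~(\ref{an}) has only six terms,
so each $p_ip_j$ equals $\frac1{14}$, contrary to $p_1p_3<0.0182$.

This completes the proof of (B). Of the four-group only $\varphi_3$ was used. The
exclusion of two elements therefore holds as well for the four-groups of
Ref.~[3] with any value of $\theta_{23}$, since all of them contain $\varphi_3$.

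We turn to the lower bounds in (D). Let $T$ be the two-dimensional torus of
unitary matrices with $t'=\diag(1,t_2,t_3)$. Up to scalars, these are all the
unitary matrices commuting with $V$. The group $U(3)$ has countably many
conjugacy classes of finite subgroups, and $V$ has finitely many embeddings into
a representative of each. Two conjugations inducing the same embedding differ by
a matrix commuting with $V$. So there is a countable list of groups
$G_j\supset V$ such that every finite $G\supset V$ equals $tG_jt^{-1}$ with
$t\in T$.

It is thus enough to fix $g_1,\dots,g_4\in G_j$ and to consider the matrices
\begin{equation}
X(c,t)=t\,(c_1g_1+\dots+c_4g_4)\,t^{-1},\qquad (c,t)\in\mathbb C^4\times T .
\end{equation}
The condition $X^T=X$ is real-analytic on this connected ten-dimensional
manifold. If it holds identically, then
$(g'_a)_{jk}\,t_j/t_k=(g'_a)_{kj}\,t_k/t_j$ for all $t$ (with $t_1=1$), so every
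$g_a'$ is diagonal. In that case $M_{e\mu}=M_{e\tau}=0$, which defines a set of
measure zero. Otherwise the condition holds only on a set $Z$ of measure zero.
Rephasing adds two parameters, the common phase being contained in the $c_a$.
Taking the rephased symmetric part of $X$ is then a smooth map between two
manifolds of real dimension twelve. Such a map preserves sets of measure zero, so
the mass matrices coming from $Z$ form a set of measure zero. A countable union
of these sets proves the second part of (D).

Finally, let $G$ be fixed. It has finitely many five-element subsets. The
symmetric matrices in the span of each satisfy some nontrivial linear relation
among their six entries. Take $M$ with the six entries of moduli
$\varepsilon,\varepsilon^2,\dots,\varepsilon^6$. For small $\varepsilon>0$, one
term dominates the others in each of these relations, whatever the rephasing. So
five elements of $G$ cannot build this $M$. On the other hand, the six matrices
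$\varphi_1,\varphi_2,\varphi_4,\rho_{12},\rho_{13},\rho_{23}$ belong to $S_4$ up
to sign and span all symmetric matrices. This completes the proof of (D).

In conclusion, the measured neutrino oscillation parameters require exactly three
elements of a finite group embedding the four-group, and the least order of a
group that supplies three such elements is 24, attained by $S_4$. A general
Majorana mass matrix requires exactly five elements, or six if the group is
chosen in advance.

Like the expansion in Ref.~[4], these results concern the algebraic form of $M$
in the basis of diagonal charged leptons. The group $G$ is not a symmetry of $M$,
and the coefficients in Eqs.~(\ref{MI}) and (\ref{MII}) were adjusted to the
data. We have not constructed a model of symmetry breaking that produces them.

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item JUNO Collaboration, results from 207.2 days of data (2026), as quoted and
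analyzed in S.K. Kang, R. Kumar, {\tt arXiv:2611.41339}.

\item I. Esteban {\it et al.}, {\it JHEP} {\bf 12}, 216 (2024),
{\tt arXiv:2410.05380}; and the update NuFIT 6.1.

\item W. Kr\'olikowski, {\tt hep-ph/0410257}.

\item W. Kr\'olikowski, {\it Embedding the neutrino four-group $Z_2\times Z_2$
into the alternating group of four objects $A_4$}, {\tt hep-ph/0501008}.

\item P.F. Harrison, W.G. Scott, {\tt hep-ph/0302025}; D.A. Dicus, S.-F. Ge,
W.W. Repko, {\it Phys. Rev.} {\bf D 82}, 033005 (2010).

\item G.K. Leontaris, N.D. Vlachos, {\tt arXiv:1309.5785}.

\item S.-J. Rong, {\tt arXiv:1906.09157}.

\item C.S. Lam, {\it Phys. Lett.} {\bf B 656}, 193 (2007); D. Hernandez,
A.Yu. Smirnov, {\it Phys. Rev.} {\bf D 86}, 053014 (2012).

\item R.M. Fonseca, W. Grimus, {\it JHEP} {\bf 09}, 033 (2014),
{\tt arXiv:1405.3678}.

\item J.A. Escobar, C. Luhn, {\tt arXiv:0809.0639}.

\item Planck Collaboration, {\tt arXiv:1807.06209}; DESI Collaboration,
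{\tt arXiv:2503.14744}.

\item L. Lavoura, P.O. Ludl, {\tt arXiv:1401.5036}; D. Jur\v{c}iukonis,
L. Lavoura, {\tt arXiv:1607.06777}.

\item H.F. Blichfeldt, {\it Finite collineation groups}, University of Chicago
Press, 1917; for a review see W. Grimus, P.O. Ludl, {\tt arXiv:1110.6376}.

\end{enumerate}

\end{document}
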